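\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{A Continuity Criterion and Exact H\"older Exponents for a Nonlinear SPDE Arising from One Dimensional Superprocesses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the density $X_t(x)$ of a one dimensional superprocess whose particles interact with a random environment through a kernel $h\in L^2(\R)$. For any finite initial measure, the density is jointly continuous if and only if the $L^2$ modulus of continuity $\omega$ of $h$ satisfies $\int_0\omega(r)r^{-1}(\log 1/r)^{-1/2}dr<\infty$. In that case its H\"older exponents are exactly $\alpha_h$ in space and $\alpha_h/2$ in time, where $\alpha_h$ is the smaller of $1/2$ and the Sobolev index of $h$. Hu, Lu and Nualart had obtained the exponents $1/2$ and $1/4$ when $h$ has two derivatives. For kernels with more than half a derivative we also find the exact moduli of continuity. The modulus in time has order $r^{1/4}(\log1/r)^{3/4}$, which is larger than that of the linear heat equation.
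\end{abstract}

\section{Introduction}

Let particles on the real line, labelled by $i$, move in a common random environment according to
\[
dx_i(t)=dB^i(t)+\int_\R h(y-x_i(t))W(dt,dy).
\]
The $B^i$ are independent Brownian motions, $W$ is a Brownian sheet independent of them, and $h\in L^2(\R)$. The model goes back to Wang \cite{W97}; see also Dawson, Li and Wang \cite{DLW}. When the particles branch critically, their high density limit solves the stochastic partial differential equation (SPDE) of Dawson, Vaillancourt and Wang \cite{DVW}:
\begin{align}
X_t(x)={}&\mu(x)+\frac\nu2\int_0^t\partial_x^2X_r(x)dr-\int_0^t\int_\R\partial_x\big(h(y-x)X_r(x)\big)W(dr,dy)\notag\\
&+\int_0^t\sqrt{X_r(x)}\,\frac{V(dr,dx)}{dx}.\label{spde}
\end{align}
Here $\nu=1+\|h\|_{L^2}^2$, and $V$ is a second Brownian sheet, independent of $W$. The regularity of $X$ was raised as a problem in \cite{DVW}.

Write $H_2^a(\R)$ for the $L^2$ Sobolev space of order $a$. For $h=0$, joint H\"older continuity is due to Konno and Shiga \cite{KS} and Reimers \cite{Re}. Li, Wang, Xiong and Zhou \cite{LWXZ} proved it for $h\in H_2^2(\R)$ of small norm and bounded $\mu\in H_2^1(\R)$, with exponents below $1/2$ in space and below $1/10$ in time. Hu, Lu and Nualart \cite{HLN} reached every exponent below $1/4$ in time. For $h\in H_2^2(\R)$ and bounded $\mu\in L^2(\R)$, their estimate is
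\begin{equation}\label{old}
E|X_t(y)-X_s(x)|^{2p}\le C(1+t^{-p})\big(|x-y|^{p-\frac12}+(t-s)^{\frac p2-\frac14}\big).
\end{equation}
Hu, Nualart and Xia \cite{HNX} carried this method to higher dimensions, with $h\in H_2^3$ and a colored branching noise. Hong and Xiong \cite{HX} treated an environment that acts on the branching instead of the motion.

Equation (\ref{spde}) makes sense for every $h\in L^2(\R)$, and our purpose is to settle the continuity problem in this generality. Throughout, $\mu$ is any nonzero finite measure and $X$ is any solution in the sense of Section 2. Put $h_x=h(\cdot-x)$ and
\[
\omega(r)=\sup_{|x|\le r}\|h_x-h\|_{L^2},\qquad \alpha_h=\sup\{a\in[0,\tfrac12]:h\in H_2^a(\R)\}.
\]
The main result is the following dichotomy.

\begin{theorem}\label{main}
Let $h\in L^2(\R)$. If
\begin{equation}\label{D}
\int_0^{1/2}\frac{\omega(r)}{r\sqrt{\log(1/r)}}\,dr<\infty,
\end{equation}
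then almost surely $X$ has a jointly continuous density on $(0,\infty)\times\R$. If (\ref{D}) fails, then almost surely the measure $X_t(dx)dt$ has no bounded density on any open set to which it gives positive mass.
\end{theorem}

For example, if $|\hat h(\xi)|^2=|\xi|^{-1}(\log|\xi|)^{-b}$ for large $|\xi|$, with $b>1$, then $X$ is continuous exactly when $b>2$. Condition (\ref{D}) has the form of the Dudley--Fernique criterion for stationary Gaussian processes \cite{MR}, although $X$ is not Gaussian.

Let $G_t$ be the centered Gaussian density of variance $t$, and put $A_t=1+\|G_t*\mu\|_\infty$. This is finite for $t>0$, and bounded in $t$ when $\mu$ has a bounded density.

\begin{theorem}\label{holder}
Assume (\ref{D}), which is automatic when $\alpha_h>0$.

(i) Let $\alpha>0$. The estimate
\begin{equation}\label{new}
E|X_t(y)-X_s(x)|^{2p}\le C_{p,T,h,\alpha}\,A_s^{2p}\,t^{-\alpha p}\big(|x-y|^{2\alpha p}+(t-s)^{\alpha p}\big)
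\end{equation}
holds for all $p\ge1$, $0<s\le t\le T$ and $x,y\in\R$ if and only if $\alpha\le1/2$ and $\omega(r)=O(r^\alpha)$.

(ii) Almost surely, $X$ is locally jointly H\"older continuous with exponents $\gamma$ in $x$ and $\gamma/2$ in $t$, for every $0<\gamma<\alpha_h$. If $\gamma>\alpha_h$, then on no open rectangle where $X\not\equiv0$ is it uniformly $\gamma$-H\"older in $x$, or uniformly $\gamma/2$-H\"older in $t$.
\end{theorem}

With $\alpha=1/2$, (\ref{new}) improves each exponent in (\ref{old}), and it applies even to $h=\mathbf 1_{[0,1]}$. The next theorem covers all nonzero kernels allowed in \cite{HLN}.

\begin{theorem}\label{exact}
Let $0\ne h\in H_2^a(\R)$ for some $a>1/2$. Fix $t>0$, $x\in\R$, and nondegenerate compact intervals $I\subset\R$ and $J\subset(0,\infty)$. Almost surely,
\begin{align*}
\lim_{r\downarrow0}\ \sup_{y,y'\in I,\ |y-y'|\le r}\frac{|X_t(y)-X_t(y')|}{\sqrt{2r\log(1/r)}}&=\max_{y\in I}\sqrt{X_t(y)},\\
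\lim_{r\downarrow0}\ \sup_{s,s'\in J,\ |s-s'|\le r}\frac{|X_s(x)-X_{s'}(x)|}{r^{1/4}(\log(1/r))^{3/4}}&=\frac{2^{5/4}}{3^{3/4}}\,\|h\|_{L^2}^{1/2}\max_{s\in J}\sqrt{X_s(x)}.
\end{align*}
\end{theorem}

For heat equations without transport noise, the logarithm in time appears with the power $1/2$; see \cite{HL,QTWX}. The power $3/4$ arises because the environment moves a Brownian-like spatial profile along a Brownian path. The same power occurs for iterated Brownian motion \cite{KL}, and the numerical constant is that of Burdzy's law of the iterated logarithm \cite{Bu}. We do not determine exact moduli for rougher kernels.

The proofs in \cite{HLN} differentiate the motion of a particle twice in the sense of Malliavin, which is not possible for our kernels. We work instead with the averages $G_\e*X_t$. In It\^o's formula for their powers, the diffusion absorbs the transport noise up to a commutator. To reach the threshold (\ref{D}), we freeze the low frequencies of $h$ and treat the high frequencies by hypercontractivity. For the converse, positivity of $X$ gives a pathwise lower bound on a quadratic variation, which forces growth from one scale to the next.

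Some ingredients are borrowed. Removing a frozen transport term by a random translation is a device from Krylov's theory \cite{Kr}, and pointwise $L^p(\Omega)$ norms are used in the Schauder theory of Du and Liu \cite{DL}. Chaos expansions for transport equations appear in Le Jan and Raimond \cite{LR}. The local linearization behind Theorem \ref{exact} adapts that of \cite{KSXZ,FKM}.

Section 2 contains preliminaries and Section 3 the moment estimates. The two halves of Theorem \ref{main} are proved in Sections 4 and 5. Theorems \ref{holder} and \ref{exact} are proved in Sections 6 and 7.

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $H=L^2(\R)$, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ or $L^p(\Omega;H)$. Primes on functions denote spatial derivatives. For a measure or function $f$ we set $f^\e=G_\e*f$. The constants $C,c>0$ may change from line to line.

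\section{Preliminaries}

Regard $W$ as a cylindrical Brownian motion on $H$ for a filtration $(\cF_t)$. A solution of (\ref{spde}) is an adapted, weakly continuous process of finite nonnegative measures such that, for $\phi\in C_b^2(\R)$,
\begin{align}
X_t(\phi)={}&\mu(\phi)+\frac\nu2\int_0^tX_r(\phi'')dr+\int_0^t\Big\langle\int\phi'(y)h_yX_r(dy),dW_r\Big\rangle\notag\\
&+\int_0^t\int\phi(y)Z(dr,dy).\label{weak}
\end{align}
Here $Z$ is a continuous orthogonal martingale measure with intensity $X_r(dy)dr$, orthogonal to $W$. When $X$ has a density, $Z=\sqrt X\,V$ on an enlarged probability space. In \cite{HLN} the drift is written as $\partial_x^2X$. Any $\nu>\|h\|^2$ reduces to our normalization on passing to $\lambda X_{t/\lambda}$ and $h/\sqrt\lambda$, with $\lambda=\nu-\|h\|^2$.

Solutions for smooth $h$ are constructed in \cite{DLW,DVW}. For general $h$, take smooth kernels converging to $h$ in $H$. The solutions are tight by the usual martingale bounds, which involve only the $L^2$ norms of the kernels. The martingale problem passes to the limit, since the translates converge in $H$ uniformly in $y$. We never use uniqueness.

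Let $F(d\xi)=|\hat h(\xi)|^2d\xi/2\pi$, so that $\langle h_x,h_y\rangle=\int e^{i\xi(x-y)}F(d\xi)$. Put
\[
\sigma(\Lambda)^2=F\{|\xi|\ge\Lambda\},\qquad\Lambda_j=\exp(2^j),\qquad b_j^2=F\{\Lambda_j\le|\xi|<\Lambda_{j+1}\}.
\]
The identity $\|h_x-h\|^2=2\int(1-\cos x\xi)F(d\xi)$ and its average over $x\in[0,r]$ give
\begin{equation}\label{omsig}
\tfrac14\sigma(1/r)^2\le\omega(r)^2\le\int\min(r^2\xi^2,4)F(d\xi).
\end{equation}
Thus, for $0<\alpha<1$, the bounds $\omega(r)=O(r^\alpha)$ and $\sigma(\Lambda)=O(\Lambda^{-\alpha})$ are equivalent. They hold if $h\in H_2^\alpha$, and they imply $h\in H_2^a$ for all $a<\alpha$.

\begin{lemma}\label{series}
Condition (\ref{D}) is equivalent to each of $\sum_j2^{j/2}\sigma(\Lambda_j)<\infty$ and $\sum_j2^{j/2}b_j<\infty$. It implies $\int_0^1\omega(\sqrt\tau)^2\tau^{-1}d\tau<\infty$.
\end{lemma}

\begin{proof}
By monotonicity, (\ref{D}) says that $2^{j/2}\omega(1/\Lambda_j)$ is summable. This sequence is then square summable, which is the last assertion. For the equivalences, use $b_j\le\sigma(\Lambda_j)\le\sum_{i\ge j}b_i$ and, from (\ref{omsig}),
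$\sigma(\Lambda_j)/2\le\omega(1/\Lambda_j)\le2\sigma(\Lambda_{j-1})+\|h\|/\Lambda_{j-1}$.
\end{proof}

We often use $G_\tau\le\sqrt{\tau_1/\tau}\,G_{\tau_1}$ for $\tau\le\tau_1$. Since $\omega(\lambda r)\le(1+\lambda)\omega(r)$, we also have, for $i=1,2$,
\begin{equation}\label{ker}
|G_\tau^{(i)}|\le C\tau^{-i/2}G_{2\tau},\qquad|G_\tau^{(i)}(z)|\,\omega(|z|)\le C\tau^{-i/2}\omega(\sqrt\tau)G_{2\tau}(z).
\end{equation}
If $\tau=\tau(r)>0$ is affine, (\ref{weak}) shows that $v(r,x)=X_r^\tau(x)$ satisfies
\begin{equation}\label{ito}
dv=\frac{\nu+\dot\tau}2v''dr-\Big\langle\int G_\tau'(x-y)h_yX_r(dy),dW_r\Big\rangle+\int G_\tau(x-y)Z(dr,dy).
\end{equation}
In particular, $v(\cdot,x)$ is a martingale when $\dot\tau=-\nu$.

\begin{lemma}\label{crude}
For each $T$ there is a finite random variable $\Xi\ge1+\sup_{t\le T}X_t(1)$ such that, for all $s,t\le T$, $x,y\in\R$ and $0<\e\le1$,
\[
|X_t^\e(x)-X_s^\e(y)|\le\Xi\,\e^{-2}\big(|t-s|^{1/3}+|x-y|\big).
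\]
\end{lemma}

\begin{proof}
The martingale $X_t(1)$ has bracket $\int_0^tX_r(1)dr$, so its supremum on $[0,T]$ has all moments. By (\ref{weak}) and the Burkholder--Davis--Gundy (BDG) inequality, $\|\hat X_t(\xi)-\hat X_s(\xi)\|_p\le C(1+\xi^2)|t-s|^{1/2}$. Kolmogorov's criterion now makes $X$ H\"older continuous of order $1/3$ in $H_2^{-3}$. Finally, $\|G_\e\|_{H_2^3}\le C\e^{-2}$ and $|G_\e'|\le\e^{-1}$.
\end{proof}

We also need Nelson's hypercontractivity \cite[Section 1.4]{Nu}: a random variable $I_n$ in the $n$th Wiener chaos satisfies
\begin{equation}\label{hyper}
\|I_n\|_p\le(p-1)^{n/2}\|I_n\|_2,\qquad p\ge2.
\end{equation}

\section{Moment estimates}

This section gives moment bounds for $X^\e$ and for the linear equation with a small kernel. The first lemma shows that a transport term costs nothing in such bounds.

Fix an even integer $p\ge2$ and put $\theta=\|h\|^2+1/2$. Let $\psi(x)=1+|x-x_0|/\ell$, where $x_0\in\R$ and $0<\ell\le\infty$. For a random field $f$, write $[f]=\sup_x\|f(x)\|_p/\psi(x)$.

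\begin{lemma}\label{key}
Let $0<t-s\le\ell^2$, and let $k_x\in H$ satisfy $\|k_x\|\le\|h\|$. Suppose that $v(r,x)$ is smooth in $x$ and that, for each $x$ and $s\le r\le t$,
\[
dv=\tfrac\theta2v''dr+\langle R-v'k_x,dW_r\rangle+dN,
\]
where $N$ is a continuous martingale orthogonal to $W$ with bracket $Q\,dr$. Suppose that $R$, $\sqrt Q$, $v$ and each spatial derivative of $v$ are bounded in $L^{2p}(\Omega)$, uniformly in $(r,x)$. Then, with $C$ depending only on $p$ and $\|h\|$,
\[
\sup_{s\le r\le t}[v(r)]^2\le C[v(s)]^2+C\int_s^t\big([R]^2+[\sqrt Q]^2\big)dr.
\]
\end{lemma}

\begin{proof}
By It\^o's formula, the bounded function $w=Ev^p$ satisfies
\[
\partial_rw=\frac\theta2w''+\frac{p(p-1)}2E\Big[v^{p-2}\big(\|R-v'k_x\|^2-\theta(v')^2+Q\big)\Big].
\]
By the choice of $\theta$,
\[
\|R-v'k_x\|^2-\theta(v')^2\le\|R\|^2+2\|h\|\,|v'|\,\|R\|-\tfrac12(v')^2\le(1+2\|h\|^2)\|R\|^2.
\]
Let $S=\sup_r[v(r)]<\infty$. We have $G_u*\psi^p\le C\psi^p$ for $u\le\theta\ell^2$. Duhamel's formula and H\"older's inequality therefore give
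\[
S^p\le C[v(s)]^p+CS^{p-2}\int_s^t\big([R]^2+[\sqrt Q]^2\big)dr.
\]
Since $[v(s)]\le S$, the lemma follows.
\end{proof}

Define $g(\e)=\int_\e^\infty\big(\omega(\sqrt\tau)^2\tau^{-2}+\tau^{-3/2}\big)d\tau$. Under (\ref{D}), Lemma \ref{series} and Fubini's theorem show that $\int_0^1g(\e)d\e<\infty$.

\begin{lemma}\label{mom}
Assume (\ref{D}). For $0<t\le T$, $\e>0$ and $x\in\R$,
\[
\|X_t^\e(x)\|_p\le CA_t,\qquad\|\partial_xX_t^\e(x)\|_p\le CA_t\big(t^{-1}+g(\e)\big)^{1/2},
\]
where $C$ depends only on $p$, $T$ and $h$.
\end{lemma}

\begin{proof}
Take $\psi=1$, $\tau=\e+(t-r)/2$ and $v=X_r^\tau$. By (\ref{ito}), Lemma \ref{key} applies with $k_x=h_x$ and
\begin{equation}\label{RQ}
R=\int G_\tau'(x-y)(h_x-h_y)X_r(dy),\qquad Q=\int G_\tau(x-y)^2X_r(dy).
\end{equation}
By (\ref{ker}), $\|R\|\le C\tau^{-1/2}\omega(\sqrt\tau)\,G_\tau*v$, and $Q\le\tau^{-1/2}v$. Hence $y(r)=1+[v(r)]^2$ satisfies
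\[
y(u)\le CA_t^2+C\int_0^u\big(\omega(\sqrt\tau)^2\tau^{-1}+\tau^{-1/2}\big)y(r)dr,\qquad u\le t.
\]
The integral of the coefficient is bounded uniformly in $\e$, by Lemma \ref{series}. Gronwall's lemma gives the first estimate.

Next apply Lemma \ref{key} to $v=\partial_xX_r^\tau$ on $[t/2,t]$. In (\ref{RQ}), $G_\tau$ is now replaced by $G_\tau'$. The first estimate and (\ref{ker}) give $[v(t/2)]\le CA_tt^{-1/2}$, $[R]\le CA_t\omega(\sqrt\tau)/\tau$ and $[\sqrt Q]^2\le CA_t\tau^{-3/2}$. Integration in $r$ completes the proof.
\end{proof}

In the next lemma, the dependence of the constant on the order of the moment is essential.

\begin{lemma}\label{chaos}
Let $k\in H$ and $q\ge2$ satisfy $\sqrt q\,\|k\|\le1/2$, and put $\nu_k=1+\|k\|^2$. For every finite measure $f$ there is a random field $U$, adapted to $W$, which solves (\ref{weak}) with $(\mu,h,\nu,Z)$ replaced by $(f,k,\nu_k,0)$ and satisfies
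\[
\|U_t(x)-G_{\nu_kt}*f(x)\|_q\le C\sqrt q\,\|k\|\,G_{2\nu_kt}*f(x).
\]
The constant $C$ is absolute, and $U$ does not depend on $q$.
\end{lemma}

\begin{proof}
Write $P_t=G_{\nu_kt}$. For $0=r_0<r_1<\dots<r_{n+1}=t$, put $\Delta_i=r_{i+1}-r_i$. With $y_{n+1}=x$, define an element of $H^{\otimes n}$ by
\[
f_n=(-1)^n\int_{\R^n}P_{\Delta_0}(y_1-z)\prod_{i=1}^nP'_{\Delta_i}(y_{i+1}-y_i)\;k_{y_1}\otimes\dots\otimes k_{y_n}\,dy.
\]
Let $K(r,\eta)$ be the same integral with each $k_{y_i}$ replaced by $e^{i\eta_iy_i}$. Then $\|f_n\|^2=\int|K|^2dF_k^{\otimes n}$, where the spectral measure $F_k$ of $k$ has mass $\|k\|^2$. Put $\zeta_i=\xi+\eta_1+\dots+\eta_i$, with $\zeta_0=\xi$. Fourier inversion gives
\[
|K|=\frac1{2\pi}\Big|\int_\R e^{i\xi(x-z)}\prod_{i=1}^n\zeta_i\prod_{i=0}^ne^{-\nu_k\zeta_i^2\Delta_i/2}d\xi\Big|.
\]
Move the contour to $\operatorname{Im}\xi=b:=(x-z)/(2\nu_kt)$. There $\operatorname{Re}\zeta_i^2=|\zeta_i|^2-2b^2$, so
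\[
|K|\le e^{-(x-z)^2/(4\nu_kt)}\int_{\R+ib}\prod_{i=1}^n|\zeta_i|\prod_{i=0}^ne^{-|\zeta_i|^2\Delta_i/2}\,d\xi.
\]

We bound the $L^2(dr)$ norm of the last integral on the region $\Delta_l\ge t/(n+1)$. Use Minkowski's inequality, and take the $\Delta_i$, $i\ne l$, as variables. Each index $i\notin\{0,l\}$ contributes at most $1$, since $\int_0^\infty|\zeta|^2e^{-|\zeta|^2\Delta}d\Delta\le1$. If $l=0$, what remains is
\[
\int e^{-|\zeta_0|^2t/(2n+2)}d\xi\le C\sqrt{(n+1)/t}.
\]
If $l\ge1$, the index $0$ contributes at most $\sqrt t$, and what remains is
\[
\int|\zeta_l|e^{-|\zeta_l|^2t/(2n+2)}d\xi\le C(n+1)/t.
\]
These $n+1$ regions cover the simplex. Hence the iterated It\^o integral $I_n(t,z,x)$ of $f_n$ satisfies
\[
\|I_n(t,z,x)\|_2\le C(n+1)^2\|k\|^nG_{2\nu_kt}(x-z).
\]

Set $I_0=P_t(x-z)$ and $U_t(x)=\sum_n\int I_n(t,z,x)f(dz)$. By (\ref{hyper}) the series converges in $L^q$ and obeys the stated bound. By construction,
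\[
I_{n+1}(t,z,x)=-\int_0^t\Big\langle\int P'_{t-r}(x-y)k_yI_n(r,z,y)dy,dW_r\Big\rangle.
\]
Integrate against $f(dz)\phi(x)dx$ and sum over $n$. This gives the mild form of the equation, and therefore its weak form.
\end{proof}

\section{Joint continuity}

In this section we prove that (\ref{D}) is sufficient.

\begin{proposition}\label{suff}
Assume (\ref{D}) and put $\e_j=1/\Lambda_j$. Almost surely, $X_t^{\e_j}(x)$ converges locally uniformly on $(0,\infty)\times\R$. The limit is a jointly continuous density of $X$.
\end{proposition}

We first approximate $X$ over a short time. Fix $0<2t_0<T$. Let $x_0\in\R$, $s\ge t_0$ and $t=s+\delta\le T$, with $\delta$ small. Put $\Lambda=\delta^{-1/4}$ and write $h=l+k$, where $\hat l=\hat h\mathbf 1_{\{|\xi|<\Lambda\}}$. Thus $\|k\|=\sigma(\Lambda)$. For $r\ge s$, and $f\in H$ with spectrum in $\{|\xi|\ge\Lambda\}$, define
\[
\beta_r=\int_s^r\langle l_{x_0},dW_u\rangle,\qquad\widetilde W_r(f)=\int_s^r\langle f(\cdot-\beta_u),dW_u\rangle.
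\]
Translations preserve inner products and spectra, so the brackets of these martingales are deterministic and $\widetilde W$ is orthogonal to $\beta$. By L\'evy's theorem, $\widetilde W$ is a cylindrical Brownian motion, and $\cF_s$, $\beta$, $\widetilde W$ are independent.

Let $U$ be the field of Lemma \ref{chaos}, driven by $\widetilde W$ and started from $X_s$ at time $s$. Set $Y_r(y)=U_r(y-\beta_r)$. Apply It\^o's product rule to $\hat Y_r(\xi)=e^{-i\xi\beta_r}\hat U_r(\xi)$ and use $\nu_k+\|l\|^2=\nu$. It follows that $Y$ solves (\ref{weak}) from time $s$, with $Z=0$ and with $h_y$ replaced by $\tilde h_y=l_{x_0}+k_y$.

\begin{lemma}\label{freeze}
Fix $p$. There are $C,\delta_0>0$, independent of $s$ and $x_0$, such that for $0<\e\le\delta\le\delta_0$,
\begin{equation}\label{err}
\|X_t^\e(x_0)-Y_t^\e(x_0)\|_p\le C\delta^{1/4}.
\end{equation}
Moreover, there is an absolute constant $C_0$ such that, if $q\ge2$ and $\sqrt q\,\sigma(\Lambda)\le1/2$,
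\begin{equation}\label{tail}
P\Big(\big|Y_t^\e(x_0)-X_s^{\e+\nu_k\delta}(x_0-\beta_t)\big|>C_0\sqrt q\,\sigma(\Lambda)X_s^{5\delta}(x_0-\beta_t)\Big)\le e^{-q}.
\end{equation}
\end{lemma}

\begin{proof}
For (\ref{tail}), condition on $\cF_s$ and $\beta$, convolve the bound of Lemma \ref{chaos} with $G_\e$, and apply Chebyshev's inequality.

For (\ref{err}), let $D=X-Y$ and take $\ell=\sqrt\delta$ in the weight $\psi$. Put
\[
S=\sup\{[D_r^\e]:s\le r\le t,\ 0<\e\le\delta\}.
\]
If $\delta$ is so small that $\sqrt{2p}\,\sigma(\Lambda)\le1/2$, Lemmas \ref{mom} and \ref{chaos} bound $D_r^\e(x)$ uniformly in $L^{2p}$. In particular $S<\infty$.

Fix $t_1\in(s,t]$ and $\e\le\delta$, and put $\tau=\e+(t_1-r)/2$. Let $d_y=h_y-\tilde h_y=l_y-l_{x_0}$, so that $d_{x_0}=0$ and $\|d_x-d_y\|\le\Lambda\|h\|\,|x-y|$. Lemma \ref{key} applies to $v=D_r^\tau$, with transport coefficient $\tilde h_x$, with $Q$ as in (\ref{RQ}), and with $R=R_1+R_2$, where
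\begin{align*}
R_1&=\int G_\tau'(x-y)(\tilde h_x-\tilde h_y)D_r(dy),\\
R_2&=-d_x\,\partial_xX_r^\tau(x)+\int G_\tau'(x-y)(d_x-d_y)X_r(dy).
\end{align*}
Lemma \ref{mom} gives $[R_2]^2\le C\Lambda^2\delta(1+g(\tau))+C\Lambda^2$ and $[\sqrt Q]^2\le C\tau^{-1/2}$. Since $g$ is integrable at $0$ and $\Lambda^2=\delta^{-1/2}$, both time integrals are at most $C\delta^{1/2}$.

For $R_1$, note that $\|\tilde h_x-\tilde h_y\|\le\omega(|x-y|)$. Lower semicontinuity of total variation gives $G_{2\tau}*|D_r|\le\liminf_{u\to0}G_{2\tau}*|D_r^u|$. So (\ref{ker}) and Fatou's lemma yield $[R_1]\le C\tau^{-1/2}\omega(\sqrt\tau)S$. Since $v(s)=0$, we obtain
\[
S^2\le C\delta^{1/2}+CS^2\int_0^{2\delta}\omega(\sqrt\tau)^2\frac{d\tau}\tau.
\]
For small $\delta$ the last term is at most $S^2/2$. This proves (\ref{err}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{suff}]
Let $\delta_j=\e_j^{1/2}$. Choose $j_0$ so large that the times $t_{j_0}=t_0$, $t_{j+1}=t_j+2\delta_j$ stay below $2t_0$. Define the finite random variables
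\[
S_j=\sup_{[t_j,T]\times\R}\frac{X_t^{\e_j}(x)}{1+x^2},\qquad
N_j=\sup_{[t_{j+1},T]\times\R}\frac{|X_t^{\e_{j+1}}(x)-X_t^{\e_j}(x)|}{1+x^2}.
\]
Consider the points $(t,x_0)$ of $\e_j^{15}\mathbb Z\times\e_j^5\mathbb Z$ with $t_j+\delta_j\le t\le T$ and $|x_0|\le\e_j^{-1}$. There are at most $C\e_j^{-21}$ of them. At each one apply Lemma \ref{freeze} with $\delta=\delta_j$, $p=400$, $q=22\cdot2^j$, and both $\e=\e_j$ and $\e=\e_{j+1}=\e_j^2$. Here $\Lambda=\Lambda_{j-3}$, so $\sqrt q\,\sigma(\Lambda)\to0$ by Lemma \ref{series}.

The event in (\ref{tail}), the event $\{|X_t^\e(x_0)-Y_t^\e(x_0)|>\e_j^{1/16}\}$ and the event $\{|\beta_t|>1\}$ each have probability $O(\e_j^{22})$. By the Borel--Cantelli lemma, for large $j$ none of them occurs at any grid point. By (\ref{ker}),
\[
\big|X_s^{\e_j+\nu_k\delta_j}-X_s^{\e_{j+1}+\nu_k\delta_j}\big|\le C(\e_j/\delta_j)X_s^{5\delta_j}.
\]
Also $X_s^{5\delta_j}=G_{5\delta_j-\e_j}*X_s^{\e_j}$, so $X_s^{5\delta_j}(x_0-\beta_t)\le C(1+x_0^2)S_j$ when $|\beta_t|\le1$. Thus at the grid points
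\[
|X_t^{\e_{j+1}}(x_0)-X_t^{\e_j}(x_0)|\le Ca_j(1+S_j)(1+x_0^2),\qquad a_j=2^{j/2}\sigma(\Lambda_{j-3})+\e_j^{1/16}.
\]
By Lemma \ref{crude}, passing from the grid to all $|x|\le\e_j^{-1}$ costs at most $C\Xi\e_j$. For $|x|>\e_j^{-1}$, both averages are at most $\Xi\e_j^{-1}\le\Xi\e_j(1+x^2)$. Hence, for large $j$,
\[
N_j\le Ca_j(\Xi+S_j),\qquad S_{j+1}\le S_j+N_j.
\]
Lemma \ref{series} gives $\sum a_j<\infty$. So $(S_j)$ is bounded and $\sum N_j<\infty$. As $t_0$ and $T$ are arbitrary and $X_t^\e\to X_t$ weakly, the proposition follows.
\end{proof}

\section{Unboundedness for rough kernels}

We now prove that (\ref{D}) is necessary.

\begin{proposition}\label{nec}
Suppose that (\ref{D}) fails. Fix $T>0$, $0<m\le K$, an open interval $I$, and a nondegenerate compact interval $I_*\subset I$. Almost surely there is no open interval $J\subset(0,T)$ such that $X_r(dy)\le Kdy$ on $I$ for all $r\in J$, and $X_r(I_*)>3m|I_*|$ for some $r\in J$.
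\end{proposition}

The proof rests on a pathwise bound, valid for every $h\in H$.

\begin{lemma}\label{qv}
For $0<m\le K$ there is $c=c(m,K,\nu)>0$ with the following property. Let $0\le\delta_1<\delta\le t$ and $M_r=X_r^{\nu(t-r)}(x)$. Suppose that $M_r\ge m$ and $X_r^u(x)\le K$ whenever $t-\delta\le r<t-\delta_1$ and $0<u\le2\nu\delta$. Then
\[
\langle M\rangle_{t-\delta_1}-\langle M\rangle_{t-\delta}\ge cF\{\delta^{-1/2}\le|\xi|\le c\delta_1^{-1/2}\}+c(\sqrt\delta-\sqrt{\delta_1}).
\]
\end{lemma}

\begin{proof}
Put $\tau=\nu(t-r)$, and let $f$ be the image of $X_r$ under $y\mapsto x-y$. By (\ref{ito}),
\[
\frac{d\langle M\rangle_r}{dr}=\int\Big|\int G_\tau'(z)e^{i\xi z}f(dz)\Big|^2F(d\xi)+\int G_\tau^2df.
\]
Since $G_\tau=G_{\tau/2}^{1/3}G_{2\tau}^{2/3}$ up to a constant factor, H\"older's inequality gives $X_r^{\tau/2}(x)\ge c$. Hence $\int G_\tau^2df\ge c\tau^{-1/2}$, which produces the second term of the claim.

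Let $\eta=m/(4K)$. On $\{|z|\le\eta\sqrt\tau\}$ we have $G_\tau\le2\eta G_{\eta^2\tau}$, so this set contributes at most $m/2$ to $\int G_\tau df$. Consequently
\[
\int\frac{z^2}\tau G_\tau df\ge\frac{\eta^2m}2,\qquad\int\frac{z^4}{\tau^2}G_\tau df\le C\int G_{2\tau}df\le CK.
\]
For $\xi>0$ we have $z\sin\xi z\ge\xi z^2-\xi^3z^4/6$. Taking imaginary parts, and using the symmetry in $\xi$, we get
\[
\Big|\int G_\tau'(z)e^{i\xi z}f(dz)\Big|\ge|\xi|\Big(\frac{\eta^2m}2-CK\xi^2\tau\Big)\ge c|\xi|\quad\text{if }\xi^2\tau\le c_1,
\]
for some $c_1=c_1(m,K)\in(0,1)$. If $\delta^{-1}\le\xi^2\le c_1/(2\nu\delta_1)$, the times $r\in[t-\delta,t-\delta_1]$ with $\xi^2\tau\le c_1$ fill an interval of length at least $c_1/(2\nu\xi^2)$. Fubini's theorem gives the first term.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nec}]
By Lemma \ref{series}, $\sum2^{j/2}b_j=\infty$ when $j$ runs over some residue class modulo $6$. Choose $d>0$ so that the closed $d$-neighborhood of $I_*$ lies in $I$. Let $I_j$ be the closed $(d-d/j)$-neighborhood of $I_*$, and put
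\[
\tau_j=\Lambda_j^{-1/12},\qquad L_j(r)=\max_{I_j}X_r^{\tau_j}.
\]
For $u<u_1$, write $X_r^{u_1}=G_{u_1-u}*X_r^u$ and split the integral at $I_{j+1}$. The Gaussian tail shows that, almost surely for large $j$,
\begin{equation}\label{compare}
\max_{I_j}X_r^{u_1}\le\max_{I_{j+1}}X_r^u+2^{-j},\qquad r\le T,\ 0<u<u_1\le\tau_j.
\end{equation}

\emph{Step 1: repeated trials.} Suppose $b_j>0$. Put $\Lambda=\Lambda_j$, $\delta=\Lambda^{-2}$, $\delta_1=\Lambda^{-5}$ and $r_i=i\delta$. Let $x_i$ be the leftmost maximizer of $X_{r_i}^{\nu\delta}$ on $I_{j+1}$. It is $\cF_{r_i}$-measurable, so
\[
M^i_r=X_r^{\nu(r_{i+1}-r)}(x_i),\qquad r_i\le r\le r_{i+1}-\delta_1,
\]
is a martingale. Put $N^i=M^i-M^i_{r_i}$, $\lambda^2=\frac12\log\Lambda=2^{j-1}$ and $v=cb_j^2$, where $c=c(m,K+1,\nu)$ comes from Lemma \ref{qv}. Say that trial $i$ \emph{fails} if, in this time interval and before $N^i$ reaches $\lambda\sqrt v$, either $N^i$ reaches $-\sqrt v$ or $\langle N^i\rangle$ reaches $v$.

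Represent $N^i$ as a time change of a Brownian motion $B$ independent of $\cF_{r_i}$. Failure excludes the event $\{B_v>\lambda\sqrt v,\ \min_{[0,v]}B>-\sqrt v\}$. By reflection, this event has probability $P(\lambda<B_1<\lambda+2)\ge c_2e^{-\lambda^2}=c_2\Lambda^{-1/2}$. So the probability that some $\lfloor\Lambda\rfloor$ consecutive trials in $[0,T]$ all fail is at most $C\Lambda^2\exp(-c_2\Lambda^{1/2}/2)$. This is summable in $j$. Almost surely, for large $j$, every subinterval of $[0,T]$ of length $2/\Lambda_j$ therefore contains a trial that does not fail.

\emph{Step 2: growth across one scale.} Fix such an outcome, and suppose that an interval $J$ as in the statement exists. For large $j$,
\begin{equation}\label{upper}
X_r^u(x)\le K+1,\qquad r\in J,\ x\in\textstyle\bigcup_iI_i,\ 0<u\le\tau_j.
\end{equation}
Let $j$ be large, $[r,r+2/\Lambda_j]\subset J$ and $L_j(r)\ge2m$. We claim that some $\tilde r\in[r,r+2/\Lambda_j]$ satisfies
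\begin{equation}\label{gain}
L_{j+6}(\tilde r)\ge L_j(r)+\sqrt{c/2}\;2^{j/2}b_j-3\cdot2^{-j}.
\end{equation}
If $b_j=0$, this follows from (\ref{compare}). Otherwise take a trial $i$ in this interval that does not fail. By Lemma \ref{crude}, $|L_j(r_i)-L_j(r)|\le C\Xi\Lambda_j^{-1/6}\le2^{-j}$. Then (\ref{compare}) gives $M^i_{r_i}\ge L_j(r)-2\cdot2^{-j}$.

Suppose that $N^i$ never reaches $\lambda\sqrt v$. Then $N^i>-\sqrt v$ and $\langle N^i\rangle<v$ throughout the trial. Since $b_j\to0$, the first bound gives $M^i\ge m$. By (\ref{upper}), Lemma \ref{qv} applies, and its frequency range contains $[\Lambda_j,\Lambda_{j+1})$. So $\langle N^i\rangle$ reaches $v$, a contradiction.

Hence $X_{\tilde r}^u(x_i)=M^i_{r_i}+\lambda\sqrt v$ at some time $\tilde r$, with $\nu\delta_1\le u\le\nu\delta$. Since $\tau_{j+6}=\Lambda_j^{-16/3}<u\le\tau_{j+1}$, a second use of (\ref{compare}) proves (\ref{gain}).

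\emph{Step 3: iteration.} If $r\in J$ and $X_r(I_*)>3m|I_*|$, then $L_j(r)\ge3m$ for all large $j$. Start from a large $j$ in the chosen residue class and iterate (\ref{gain}). The time steps and the losses have arbitrarily small sums, so the times remain in $J$ and the levels remain above $2m$. The gains have infinite sum, which contradicts (\ref{upper}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Proposition \ref{suff}. If $X_t(dx)dt$ has density at most $K$ on an open rectangle $J\times I$, then weak continuity gives $X_r(dy)\le Kdy$ on $I$ for every $r\in J$. The second assertion thus follows from Proposition \ref{nec}, applied with rational parameters.
\end{proof}

\section{H\"older continuity in spatial and time variables}

Assume (\ref{D}) throughout this section.

\begin{proposition}\label{up}
If $0\le\alpha\le1/2$ and $\omega(r)=O(r^\alpha)$, then (\ref{new}) holds.
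\end{proposition}

\begin{proof}
By Lemma \ref{mom} and Fatou's lemma, $\|X_r(x)\|_p\le CA_r$. This settles the case $\alpha=0$, and also the case where $\e:=|x-y|^2+t-s$ is at least $t/(4\nu)$. So assume $\e<t/(4\nu)$, and put $B=CA_st^{-\alpha/2}$.

We have $g(\tau)\le C\tau^{\alpha-1}$ for $\tau\le T$. For $s\le r\le t$ and $\tau\le t$, Lemma \ref{mom} gives
\begin{equation}\label{grad}
\|\partial_xX_r^\tau(x)\|_p\le B\tau^{(\alpha-1)/2},\qquad\|\partial_\tau X_r^\tau(x)\|_p\le B\tau^{\alpha/2-1}.
\end{equation}
The second bound follows from the first, since $\partial_\tau X^\tau=\frac12G'_{\tau/2}*\partial_xX^{\tau/2}$.

Next use (\ref{ito}) with $\dot\tau=-\nu$, and write the integrand of $dW$ as $R-v'h_x$, with $R$ from (\ref{RQ}). By (\ref{ker}), (\ref{grad}) and the BDG inequality,
\begin{equation}\label{mart}
\big\|X_t^\tau(x)-X_s^{\tau+\nu(t-s)}(x)\big\|_p\le B\sqrt{t-s}\,\tau^{(\alpha-1)/2},\qquad\tau\le t/2.
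\end{equation}
The bounds (\ref{grad}) and (\ref{mart}) hold for $\alpha=0$ as well. For $\alpha>0$, integrating (\ref{grad}) gives $\|X_r^\tau(x)-X_r(x)\|_p\le B\tau^{\alpha/2}$. Now pass from $X_t(y)$ to $X_s(x)$ through $X_t^\e(y)$, $X_t^\e(x)$ and $X_s^{\e+\nu(t-s)}(x)$. Each step costs at most $B\e^{\alpha/2}$ in $L^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
Fix $x$. The martingale $M_r=X_r^{\nu(t-r)}(x)$, $t-\delta\le r<t$, is bounded in every $L^p$ and converges to $X_t(x)$. Let $\mathcal Q$ be its quadratic variation on this interval, and put $\chi=(X_t(x)-X_{t-\delta}(x))^2$. Since $\mathcal Q$ has the conditional variance of $X_t(x)$ as its conditional mean, and by the BDG inequality,
\begin{equation}\label{chi}
E[\chi\,|\,\cF_{t-\delta}]\ge E[\mathcal Q\,|\,\cF_{t-\delta}],\qquad\|\mathcal Q\|_2\le C\|\chi\|_2.
\end{equation}
Let $\rho(\delta)=\sigma(\delta^{-1/2})^2+\sqrt\delta$. By continuity and Lemma \ref{qv} with $\delta_1=0$, on $\{X_t(x)>0\}$ we have $\mathcal Q\ge c\rho(\delta)$ for small $\delta$, with a random $c>0$.

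(i) Sufficiency is Proposition \ref{up}. Conversely, $EX_t(x)=G_{\nu t}*\mu(x)>0$, so (\ref{chi}) and Fatou's lemma give $\liminf_{\delta\to0}E\chi/\rho(\delta)>0$. Hence (\ref{new}) forces $\rho(\delta)=O(\delta^\alpha)$. This means $\alpha\le1/2$ and $\omega(r)=O(r^\alpha)$.

(ii) The positive assertion follows from (i) and Kolmogorov's criterion. For the negative ones, it suffices to fix a rational $x$ and a rational compact interval $J\subset(0,\infty)$, and to work on the event $\Omega_0=\{X>0\text{ on }J\times\{x\}\}$. Take $0<a<\alpha_h$ close to $\alpha_h$, or $a=0$ if $\alpha_h=0$.

Cut $J$ into consecutive intervals of length $\delta$, discarding the remainder. Let $\chi_i$ and $\mathcal Q_i$ be the above quantities for the $i$th interval, and put $\Sigma_\delta=\sum_i\chi_i$. By (\ref{chi}) and Proposition \ref{up}, the variables $\chi_i-\mathcal Q_i$ have nonnegative conditional means and $L^2$ norms $O(\delta^a)$. After conditional centering they are orthogonal. So, on $\Omega_0$ and for small $\delta$,
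\[
\Sigma_\delta\ge c\delta^{-1}\rho(\delta)-\mathcal E_\delta,\qquad\|\mathcal E_\delta\|_2\le C\delta^{a-1/2}.
\]
If $\alpha_h<\gamma<a+1/2$, then $\rho(\delta)/\delta^\gamma\to\infty$ along some deterministic sequence $\delta\to0$. Along this sequence,
\begin{equation}\label{blow}
\delta^{1-\gamma}\Sigma_\delta\to\infty\quad\text{in probability on }\Omega_0.
\end{equation}
The same then holds for every larger $\gamma$. This rules out $\gamma/2$-H\"older continuity in time.

Suppose finally that $X$ is $\gamma$-H\"older in space near $x$, uniformly over $J$, with $\alpha_h<\gamma\le1$. Then $|X_r^\tau(x)-X_r(x)|\le C\tau^{\gamma/2}$, with a random $C$. Take $\tau=\delta^{1-\eta}$ and use (\ref{mart}) with exponent $a$. We obtain
\[
\Sigma_\delta\le C\delta^{(1-\eta)\gamma-1}+\mathcal E'_\delta,\qquad E\mathcal E'_\delta\le C\delta^{(1-\eta)(a-1)}.
\]
Choose first $\eta>0$ small, and then $a$ close to $\alpha_h$. Both exponents then exceed $\alpha_h-1$, which contradicts (\ref{blow}).
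\end{proof}

\section{Exact moduli of continuity}

Let $0\ne h\in H_2^a(\R)$, where we may assume $1/2<a\le1$. Then $\omega(r)\le Cr^a$, and (\ref{new}) and (\ref{grad}) hold with $\alpha=1/2$. All times below lie in a fixed compact subset of $(0,\infty)$.

Fix $0<\eta\le\eta_0:=(2a-1)/8$. Given $(t,x)$ and a small $\delta$, put $\Delta=\delta^{1-\eta}$ and $s=t-\Delta$. Let $(t_1,x_1)$ be either $(t,x+\sqrt\delta)$, the \emph{spatial case}, or $(t-\delta,x)$, the \emph{time case}. Define
\[
\beta_r=\int_s^r\langle h_x,dW_u\rangle,\qquad\Gamma(r,y)=\int_s^r\int G_{r-u}(y+\beta_u-z)V(du,dz).
\]
The translated noise $V(du,dz+\beta_u)$ is a white noise independent of $\cF_s$ and $W$, by L\'evy's theorem. So $\Gamma$ solves the additive heat equation and is independent of $\cF_s$ and $W$. In particular,
\begin{equation}\label{var}
E|\Gamma(t,y+b)-\Gamma(t,y)|^2=\int_0^{2\Delta}(G_u(0)-G_u(b))du\in\Big[|b|-\frac{b^2}{\sqrt\Delta},\,|b|\Big],
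\end{equation}
and $\|\Gamma(t,y)-\Gamma(t-\delta,y)\|_2\le C\delta^{1/4}$. Put
\[
\zeta=\delta^{-1/4}\big(\Gamma(t,x-\beta_t)-\Gamma(t_1,x_1-\beta_{t_1})\big).
\]
This variable is $\cF_t$-measurable and independent of $\cF_s$.

\begin{lemma}\label{lin}
We have $X_t(x)-X_{t_1}(x_1)=\delta^{1/4}(\sqrt{X_s(x)}\,\zeta+\mathcal R)$, where $\|\mathcal R\|_p\le C\delta^{\eta/4}$ for every $p$.
\end{lemma}

\begin{proof}
Let $Y_r(y)=X_s^{r-s}(y-\beta_r)+\sqrt{X_s(x)}\,\Gamma(r,y-\beta_r)$. By It\^o's formula, $Y$ solves (\ref{weak}) from time $s$ for Schwartz test functions, with $h_y$ replaced by $h_x$ and $Z$ by $\sqrt{X_s(x)}\,V$.

Fix $u\in\{t,t_1\}$ and put $\tau=\Delta^2+(u-r)/2$. Apply Lemma \ref{key} to $v=X_r^\tau-Y_r^\tau$, with $x_0=x$, $\ell=\sqrt\Delta$ and the constant transport coefficient $h_x$. Here
\begin{align*}
R(r,y)&=\int G_\tau'(y-z)(h_x-h_z)X_r(z)dz,\\
Q(r,y)&=\int G_\tau(y-z)^2\big(\sqrt{X_r(z)}-\sqrt{X_s(x)}\big)^2dz.
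\end{align*}
We have $\|h_x-h_z\|\le C\Delta^{a/2}\psi(z)$ and, by (\ref{new}), $\|X_r(z)-X_s(x)\|_p\le C\Delta^{1/4}\psi(z)$. Hence $[R]^2\le C\Delta^a/\tau$ and $[\sqrt Q]^2\le C\Delta^{1/4}\tau^{-1/2}$, so that
\[
[v(u)]^2\le C\big(\Delta^a\log(1/\Delta)+\Delta^{3/4}\big).
\]
Both $X_u$ and $Y_u$ are $1/2$-H\"older in space with values in $L^p$, so removing the smoothing $G_{\Delta^2}$ costs at most $C\Delta^{1/2}$. At both $(t,x)$ and $(t_1,x_1)$ we therefore have
\[
\|X-Y\|_p\le C\Delta^{1/4+\eta_0}\le C\delta^{1/4+\eta/4}.
\]
Finally, $\beta$ is independent of $\cF_s$. By (\ref{grad}), the increment of the first term of $Y$ has $L^p$ norm at most $C(\delta^{1/2}\Delta^{-1/4}+\delta\Delta^{-3/4})\le C\delta^{1/4+\eta/4}$.
\end{proof}

In the spatial case put $r=\sqrt\delta$, $\varphi(r)=\sqrt{2r\log(1/r)}$ and $b=2$. In the time case put $r=\delta$, $\varphi(r)=\kappa r^{1/4}(\log1/r)^{3/4}$ and $b=4/3$, where $\kappa=2^{5/4}3^{-3/4}\|h\|^{1/2}$.

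\begin{lemma}\label{tails}
For every $u>0$, $P(\delta^{1/4}|\zeta|>u\varphi(r))=r^{u^b+o(1)}$ as $r\to0$.
\end{lemma}

\begin{proof}
Given $W$, the variable $\zeta$ is centered Gaussian. In the spatial case its variance is $1-o(1)$ by (\ref{var}), and the claim follows.

In the time case write $\beta_t-\beta_{t_1}=\|h\|\sqrt\delta\,N_2$ and $\zeta=\varsigma N_1$, where $N_1,N_2$ are independent standard normal variables and $\varsigma$ is the conditional standard deviation. Let $L=\log(1/\delta)$. By (\ref{var}), $\varsigma\le\sqrt{\|h\|\,|N_2|}+C$ always, and $\varsigma\ge\sqrt{\|h\|\,|N_2|}-C$ when $|N_2|\le L$. Gaussian large deviations for $(N_1,N_2)/\sqrt L$ give the exponent
\[
\min\Big\{\frac{y_1^2+y_2^2}2:\ y_1,y_2>0,\ y_1^2y_2\ge\frac{u^2\kappa^2}{\|h\|}\Big\}=\frac3{2^{5/3}}\Big(\frac{u^2\kappa^2}{\|h\|}\Big)^{2/3}=u^{4/3}.
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
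Let $f$ denote $X_t(\cdot)$ on $I$ or $X_\cdot(x)$ on $J$, and let $M=\max\sqrt f$. We use geometric sequences of distances $r$, with $O(1/r)$ pairs of points at each distance. By the Borel--Cantelli lemma, all the corresponding remainders in Lemma \ref{lin} eventually satisfy $|\mathcal R|\le1$. They are negligible, because $\delta^{1/4}=o(\varphi(r))$. By joint continuity, the coefficient $X_s(x)$ differs from the value of $f$ at the pair by $o(1)$, uniformly.

\emph{Upper bound.} Fix $u>1$ and an integer $n$. By Lemma \ref{tails} and the Borel--Cantelli lemma, for large $j$ all points $w,w_1\in2^{-j}\mathbb Z$ of the interval with $0<|w-w_1|\le(n+2)2^{-j}$ satisfy
\[
|f(w)-f(w_1)|\le(uM+o(1))\varphi(|w-w_1|).
\]
By dyadic chaining, every point of the interval lies within $2^{-j}$ of such a grid point, at which $f$ differs by at most $C(1+M)\varphi(2^{-j})$. Given $r$, choose $j$ with $n2^{-j-1}<r\le n2^{-j}$. The oscillation of $f$ over distances at most $r$ is then bounded by
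\[
\big((1+C/n)uM+C(1+M)n^{-1/4}+o(1)\big)\varphi(r).
\]
Let $r\to0$, then $n\to\infty$ and $u\downarrow1$.

\emph{Lower bound.} Fix $u<1$ and a rational subinterval $I_*$, and choose $\eta$ with $3\eta<1-u^b$. Place pairs at distance $r$ in $I_*$, with spacing $\Delta$ in the time case and $\Delta^{1/2-\eta}$ in the spatial case. There are at least $cr^{3\eta-1}$ pairs. We claim that, with probability $1-O(r)$, one of them satisfies $\delta^{1/4}|\zeta|>u\varphi(r)$.

In the time case the intervals $(s,t]$ are disjoint, so the variables $\zeta$ are independent. The claim then follows from Lemma \ref{tails}.

In the spatial case the variables $\zeta$ are jointly Gaussian given $W$, with variances $1-o(1)$. Outside an event of probability $O(r)$, all the processes $\beta$ involved are bounded on $[s,t]$ by one tenth of the spacing. The conditional covariances are then at most
\[
4\delta^{-1/2}\Delta\sup_{v\le2\Delta}G_v\big(\tfrac12\Delta^{1/2-\eta}\big)=o(1).
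\]
By Slepian's inequality, the maximum of the normalized variables stochastically dominates $\sqrt\e N_0+\sqrt{1-\e}\max_iN_i$, where the $N_i$ are independent standard normal variables and $\e=o(1)$. Since $u^2<1-3\eta$, the claim follows.

Apply the Borel--Cantelli lemma along $r=\vartheta^j$, with $\vartheta<1$, and use the monotonicity of the oscillation in $r$. The lower limit of the oscillation divided by $\varphi(r)$ is at least $\sqrt\vartheta\,u\min_{I_*}\sqrt f$. Let $\vartheta,u\uparrow1$, and let $I_*$ shrink to a maximizer of $f$.
\end{proof}

\end{document}
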